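\documentclass{amsart}
\usepackage{amssymb}

\newcommand\Real{\mathbb{R}}
\newcommand\Sn{\mathbb{S}^{n-1}}
\newcommand\Cinf{{\mathcal C}^{\infty}}
\newcommand\Sob{{\mathcal H}}
\newcommand\Av{{\mathcal A}}
\newcommand\im{\operatorname{Im}}
\newcommand\re{\operatorname{Re}}
\newcommand\tr{\operatorname{tr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\vol{\operatorname{vol}}
\newcommand\pa{\partial}
\newcommand\dbar{\bar\partial}
\newcommand\ep{\epsilon}
\newcommand\ang[1]{\langle #1\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The many-body spectral shift function by averaging]
{Smoothness and asymptotics of the many-body spectral shift function
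by averaging over dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a three-body Schr\"odinger operator with Schwartz pair potentials,
Vasy and Wang proved that the Buslaev--Merkurev spectral shift function
is $\Cinf$ away from thresholds and eigenvalues and is a classical
symbol at high energy. They also treated $N$ bodies. We give a short
proof of these results which uses no microlocal analysis. Averaging over
dilations does not change a trace, and by the Mourre estimate it makes
the spectral measure smooth in operator norm. An interpolation
inequality transfers this smoothness to the trace. The proof applies to
potentials that are symbols of order less than $-n$, where $n$ is the
dimension of the configuration space, an extension that Vasy and Wang
expected to hold.
\end{abstract}
\maketitle

\section{Introduction}
Consider a three-body Schr\"odinger operator $H=\Delta+\sum_{\#a=2}V_a$
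on $X_0=\Real^n$, with real pair potentials $V_a$ and $\Delta\geq0$, and
put $H_0=\Delta$, $H_a=\Delta+V_a$. Since $V_a$ is constant along a
subspace of $X_0$, the operator $\phi(H)-\phi(H_0)$ is in general not
trace class. Buslaev and Merkurev \cite{BM1,BM2} found that it becomes
so once the two-body contributions are subtracted. Their modified
spectral shift function is the distribution
\begin{equation}\label{eq:sigma}
\sigma(\phi)=\tr T(\phi),\qquad
T(\phi)=\phi(H)-\phi(H_0)-\sum_{\#a=2}(\phi(H_a)-\phi(H_0)),
\end{equation}
where $\phi\in\Cinf_c(\Real)$. We give a new proof of the following
theorem, which for Schwartz potentials is due to Vasy and Wang \cite{VW}.

\begin{thm*}[See Theorem~\ref{thm:3}]
Let each pair potential be Schwartz, or more generally a symbol of order
$-\rho<-n$, on its own space $X^a$. Let $\Lambda$ consist of the
thresholds and eigenvalues of $H$. Then
$\sigma\in\Cinf(\Real\setminus\Lambda)$. Outside a compact set $\sigma$
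is a symbol, and as $\lambda\to+\infty$
$$
\sigma(\lambda)\sim\sum_{j=0}^\infty c_j\lambda^{\frac n2-3-j},\qquad
c_0=\frac{(n-2)(n-4)\vol(\Sn)}{16(2\pi)^n}
\sum_a\sum_{b\neq a}\int_{X_0}V_aV_b\,dx.
$$
\end{thm*}

The $N$-body version is Theorem~\ref{thm:N}. Buslaev and Merkurev had
obtained continuity of $\sigma$ under spectral assumptions. The only
earlier proof of smoothness known to us is that of \cite{VW}; see also
the survey \cite{Vasy}. It locates the wave front set of the resolvent
kernel on $X_0\times X_0$, using the many-body pseudo-differential
calculus, propagation of singularities, and semiclassical versions of
both. For symbolic potentials it gives $\sigma\in\mathcal C^k$ if
$\rho>n+2+k$. Vasy and Wang expected $\rho>n$ to be enough, as it is for
two bodies \cite{Robert}.

Our argument is the following. Let $\Av S$ be the average of an operator
$S$ over conjugation by dilations, with a smooth weight, so that
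$\tr\Av S=\tr S$. The Mourre estimate says that the dilation parameter
is not a stationary direction for the `phase' $H_a$. Accordingly, for
$\phi$ supported near a point outside $\Lambda$,
$$
\|\Av(e^{-itH_a}\phi(H_a))\|=O(|t|^{-\infty}).
$$
This holds for each Hamiltonian in \eqref{eq:sigma} separately. The
cancellation between them is needed only for a crude bound, polynomial
in $t$, on a weighted norm of $T(e^{-it\cdot}\phi)$. Interpolating
between the two bounds shows that the Fourier transform of $\phi\sigma$
decays rapidly. The estimates persist at high energy, and there the same
interpolation controls the remainder in a Taylor expansion about $H_0$.
The Mourre estimate, on which \cite{VW} also relies, is the only result
of many-body theory that we quote.

Several of the ingredients are borrowed. The dilation invariance of the
trace is noted in \cite{VW} in connection with analytic potentials.
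Closest to our method is the stationary approach to semiclassical traces
of Dimassi and Sj\"ostrand \cite{DS} and of Assal, Dimassi and Fujii\'e
\cite{ADF}, in which one conjugates under the trace and continues almost
analytically in the parameter. Smoothing by averaging over a parameter
is familiar from random operators \cite{CHM,DKM}. The deformed operator
in Lemma~\ref{lemma:avg} and the bound for its inverse come from Mourre
\cite{Mourre} and Jensen, Mourre and Perry \cite{JMP}. The Taylor
expansion and the evaluation of its terms follow Agmon and Kannai
\cite{AK}, Melin \cite{Melin}, and Hitrik and Polterovich \cite{HP}.
What we add is the combination of averaging and interpolation in
Lemma~\ref{lemma:trace}, which reduces the whole theorem to estimates of
operator norms.

Section~\ref{sec:notation} fixes the notation and states the quoted
results. Section~\ref{sec:trace} contains the interpolation inequality
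and the weighted bound. Smoothness is proved in Section~\ref{sec:smooth}
and the expansion in Section~\ref{sec:high}. Section~\ref{sec:N}
supplies the two algebraic identities needed for $N$ bodies.

\section{Notation and background}\label{sec:notation}
Let $X_a$, $a\in I$, be a finite family of subspaces of $\Real^n$,
closed under intersection and containing $X_0=\Real^n$ and $X_1=\{0\}$.
Put $X^a=X_a^\perp$ and let $x^a$ be the orthogonal projection of $x$ to
$X^a$. We write $b\leq a$ if $X^b\subset X^a$, and define $a\vee b$ by
$X^{a\vee b}=X^a+X^b$. The potentials $V_a=V_a(x^a)$ are real, $V_0=0$,
and for some $\rho>n$ and all $\beta$
\begin{equation}\label{eq:V}
|\pa^\beta V_a|\leq C_\beta\ang{x^a}^{-\rho-|\beta|},
\qquad \ang{x}=(1+|x|^2)^{1/2}.
\end{equation}
Set
$$
W_a=\sum_{b\leq a}V_b,\qquad H_a=\Delta+W_a,\qquad
R_a(z)=(H_a-z)^{-1},\qquad H=H_1.
$$
All the functions $\pa^\beta W_a$ and $(x\cdot\nabla)^jW_a$ are bounded.
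The set $\Lambda$ consists of the eigenvalues of the operators
$\Delta_{X^a}+W_a$ on $L^2(X^a)$, $a\in I$; the case $a=0$ contributes
the point $0$. We write $D=-i\nabla$, $\Sob^k$ for the Sobolev spaces,
and $\|\cdot\|$ for the $L^2$ norm and the operator norm on $L^2$.

A sequence $(b_1,\dots,b_\ell)$ is called \emph{connected} if
$b_1\vee\dots\vee b_\ell=1$. In that case $\sum_j|x^{b_j}|$ is a norm on
$X_0$, so
\begin{equation}\label{eq:conn}
\ang{x}\leq C\ang{x^{b_1}}\cdots\ang{x^{b_\ell}}.
\end{equation}

Until Section~\ref{sec:N}, $H$ is a three-body Hamiltonian with pair
potentials. Thus $V_1=0$, and $a\vee b=1$ for distinct
$a,b\in I\setminus\{0,1\}$; these are the indices with $\#a=2$. Write
\eqref{eq:sigma} as $T(\phi)=\sum_{a\in I}m_a\phi(H_a)$. We use just two
properties of the integers $m_a$.
\begin{itemize}
\item[(A)] $\sum_am_aR_a$ is a finite sum of products
$\pm R_{a_\ell}V_{b_\ell}\cdots R_{a_1}V_{b_1}R_0$ with
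$(b_1,\dots,b_\ell)$ connected.
\item[(B)] For $\ell\geq0$ and all multi-indices $\beta_j$,
$$
\sum_am_a\prod_{j=1}^\ell\pa^{\beta_j}W_a
=\sum_{(b_1,\dots,b_\ell)\ \mathrm{connected}}\ \prod_{j=1}^\ell
\pa^{\beta_j}V_{b_j}.
$$
\end{itemize}
For (A), two applications of the resolvent identity give
$$
\sum_{a\in I}m_aR_a=-\sum_{\#a=2}(R_1-R_a)V_aR_0
=\sum_{\#a=\#b=2,\ a\neq b}R_1V_bR_aV_aR_0.
$$
For (B), expand the product with $a=1$. The other values of $a$ remove
exactly the terms with $b_1=\dots=b_\ell$. If $\ell=0$, both sides
vanish.

We need the Mourre estimate in the following form.

\begin{thm*}[\cite{Mourre,PSS,FH}; see {\cite[Chapter~6]{DG}}]
The set $\Lambda$ is closed. For $E\in\Real\setminus\Lambda$ there are
$c,\delta>0$ such that, for every $a\in I$, the spectral projection
$\Pi$ of $H_a$ on $[E-2\delta,E+2\delta]$ satisfies
\begin{equation}\label{eq:Mourre}
\Pi(2\Delta-x\cdot\nabla W_a)\Pi\geq c\Pi.
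\end{equation}
\end{thm*}

The estimate is usually stated for one many-body Hamiltonian, at a
non-threshold energy, with a compact error. If that energy is not an
eigenvalue, the error is absorbed by decreasing $\delta$. This applies
to every $H_a$, since $H_a$ is a many-body Hamiltonian whose thresholds
and eigenvalues lie in $\Lambda$.

Finally, a smooth function $f$ on $\Real$ with values in a Banach space
has an almost analytic extension of any order $L\geq1$:
\begin{equation}\label{eq:aa}
\tilde f(s+i\eta)=\sum_{j=0}^Lf^{(j)}(s)\frac{(i\eta)^j}{j!},\qquad
\dbar\tilde f=\tfrac12(\pa_s+i\pa_\eta)\tilde f
=f^{(L+1)}(s)\frac{(i\eta)^L}{2\,L!}.
\end{equation}
Fix $\kappa\in\Cinf_c((-1,1))$ equal to $1$ near $0$. For
$\phi\in\Cinf_c(\Real)$ let $\mu_\phi$ be the measure on $\mathbb C$
with density $\pi^{-1}\dbar(\kappa(\im z)\tilde\phi(z))$. This density
is bounded by $C|\im z|^L\sum_{j\leq L+1}|\phi^{(j)}(\re z)|$. Cauchy's
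formula and the spectral theorem give the Helffer--Sj\"ostrand formula
\cite{HS}: for self-adjoint $P$ and $0\leq j<L$,
\begin{equation}\label{eq:HS}
\phi^{(j)}(P)=(-1)^jj!\int(P-z)^{-j-1}\,d\mu_\phi(z).
\end{equation}

\section{Trace estimates in many-body scattering}\label{sec:trace}
Let $U_\theta u(x)=e^{n\theta/2}u(e^\theta x)$ be the unitary group of
dilations. Fix $\chi\in\Cinf_c(\Real)$ with $\chi\geq0$ and
$\int\chi=1$. Fix also $\ep>0$ with $(1-2\ep)\rho>n$, and an even
integer $k>n/\ep$. For a bounded operator $S$ put
$$
\Av S=\int\chi(\theta)U_\theta SU_\theta^{-1}\,d\theta,\qquad
\|S\|_*=\|\ang{x}^\rho S\|+\|\ang{D}^kS\|,
$$
the integral being taken in the strong sense. Clearly
$\|\Av S\|\leq\|S\|$.

\begin{lemma}\label{lemma:trace}
If $\|S\|_*<\infty$, then $S$ is trace class and
$$
|\tr S|\leq C\|\Av S\|^\ep\|S\|_*^{1-\ep}.
$$
\end{lemma}

\begin{proof}
Let $g_{y,\xi}(x)=\pi^{-n/4}e^{ix\cdot\xi-|x-y|^2/2}$. By Plancherel's
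theorem, the rank one projections onto these unit vectors integrate to
the identity against $(2\pi)^{-n}dy\,d\xi$. Composing with $S$, we bound
the trace norm by
$$
\|S\|_1\leq(2\pi)^{-n}\int\|S^*g_{y,\xi}\|\,dy\,d\xi.
$$
Now $\|\ang{x}^{-\rho}g_{y,\xi}\|\leq C\ang{y}^{-\rho}$ and
$\|\ang{D}^{-k}g_{y,\xi}\|\leq C\ang{\xi}^{-k}$. So the integrand is at
most each of
$$
\|S\|,\qquad C\|S\|_*\ang{y}^{-\rho},\qquad C\|S\|_*\ang{\xi}^{-k}.
$$
Their geometric mean with exponents $\ep$, $1-2\ep$, $\ep$ is
integrable. Hence $\|S\|_1\leq C\|S\|^\ep\|S\|_*^{1-\ep}$. Apply this
inequality to $\Av S$, which has the same trace as $S$. We have
$\|\Av S\|_*\leq C\|S\|_*$, because
$\ang{x}^\rho U_\theta\ang{x}^{-\rho}$ and
$\ang{D}^kU_\theta\ang{D}^{-k}$ are uniformly bounded for
$\theta\in\supp\chi$.
\end{proof}

\begin{lemma}\label{lemma:poly}
There is an integer $M\geq k$ such that for all $\phi\in\Cinf_c(\Real)$
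$$
\|T(\phi)\|_*\leq C\max_{j\leq M}\sup_s\ang{s}^M|\phi^{(j)}(s)|.
$$
\end{lemma}

\begin{proof}
As $W_a$ has bounded derivatives, $R_a(i)^{k/2}$ maps $L^2$ to $\Sob^k$.
Therefore
$\|\ang{D}^k\phi(H_a)\|\leq C\sup\ang{s}^{k/2}|\phi(s)|$ for each $a$.

For the weight in $x$ we use the argument of Combes and Thomas
\cite{CT}. Let $w$ be a product of $\ell$ factors of the form
$\ang{x^b}^\rho$, and let $w_h(x)=w(hx)$, $0<h\leq1$. The first and
second derivatives of $\log w$ are bounded, so $Q=w_hH_aw_h^{-1}-H_a$ is
a first order operator with coefficients $O(h)$. Also
$\|\ang{D}R_a(z)\|\leq C\ang{z}/|\im z|$. Taking for $h$ a small
multiple of $|\im z|/\ang{z}$, we get $\|QR_a(z)\|\leq1/2$. Then
$H_a+Q-z$ has an inverse of norm at most $2/|\im z|$, and
$R_a(z)w_h^{-1}=w_h^{-1}(H_a+Q-z)^{-1}$, since $w_h^{-1}$ preserves
$\Sob^2$. From $w_h\leq w\leq h^{-\rho\ell}w_h$ we obtain
$$
\|wR_a(z)w^{-1}\|\leq C(\ang{z}/|\im z|)^{\rho\ell+1}.
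$$
Now take one of the products in (A) and multiply it on the left by
$\prod_j\ang{x^{b_j}}^\rho$. Move this weight to the right through the
resolvents, letting each $V_{b_j}$ absorb the factor
$\ang{x^{b_j}}^\rho$. By \eqref{eq:conn}, for some $L$,
$$
\Big\|\ang{x}^\rho\sum_am_aR_a(z)\Big\|\leq C(\ang{z}/|\im z|)^L.
$$
Integration against $\mu_\phi$ as in \eqref{eq:HS} completes the proof.
\end{proof}

In particular $T(\phi)$ is trace class and $\sigma$ is a distribution.
We shall test it on the functions
$$
\phi_{t,\lambda}(s)=e^{-its/\lambda}\phi(s/\lambda),\qquad
t\in\Real,\quad\lambda\geq1.
$$
Note that $t\mapsto\sigma(\phi_{t,\lambda})$ is the Fourier transform of
the compactly supported distribution $\lambda\phi(s)\sigma(\lambda s)$.
Lemma~\ref{lemma:poly} gives
\begin{equation}\label{eq:poly}
\|T(\phi_{t,\lambda})\|_*\leq C_\phi\lambda^M\ang{t}^M.
\end{equation}

\section{Smoothness away from the thresholds}\label{sec:smooth}
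We treat fixed and large energies together. Let $P=H_a/\lambda$,
$a\in I$, and let $J$ be an interval, where either
\begin{enumerate}
\item $\lambda=1$ and $J=[E-\delta,E+\delta]$, with $E\notin\Lambda$ and
$\delta$ as in \eqref{eq:Mourre}, or
\item $\lambda\geq\lambda_0$ and $J=[1/2,2]$, with $\lambda_0$ large.
\end{enumerate}
All constants below are independent of $\lambda$. The dilated operator
$$
P(\theta)=U_\theta PU_\theta^{-1}
=\lambda^{-1}(e^{-2\theta}\Delta+W_a(e^\theta x))
$$
is a smooth function of $\theta$ with values in the bounded operators
from $\Sob^2$ to $L^2$, and
\begin{equation}\label{eq:Pj}
\|P^{(j)}(0)-(-2)^jP\|\leq C_j/\lambda.
\end{equation}
In both cases there is $c>0$ such that
\begin{equation}\label{eq:pos}
-\ang{u,P'(0)u}\geq c\|u\|^2-C\|u\|\,\|(P-s)u\|,\qquad
s\in J,\quad u\in\Sob^2.
\end{equation}
Indeed, $-P'(0)=2s+2(P-s)+O(1/\lambda)$ by \eqref{eq:Pj}, which settles
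case (ii). In case (i), $Z=-P'(0)-c$ is $2(P-s)$ plus a bounded
operator, so
$$
|\ang{u,Zu}-\ang{\Pi u,Z\Pi u}|
\leq C\|u\|\big(\|(P-s)u\|+\|u-\Pi u\|\big).
$$
Here $\|u-\Pi u\|\leq\delta^{-1}\|(P-s)u\|$, and
$\ang{\Pi u,Z\Pi u}\geq0$ by \eqref{eq:Mourre}.

The main step is to see that averaging removes the singularity of the
resolvent on $J$.

\begin{lemma}\label{lemma:avg}
For every integer $q\geq1$ there is $C_q$ such that
$$
\|\Av((P-z)^{-q})\|\leq C_q,\qquad\re z\in J,\quad\im z>0.
$$
\end{lemma}

\begin{proof}
We move the $\theta$ integration off the real axis. Let $\tilde P$ and
$\tilde\chi$ be the extensions \eqref{eq:aa} of $P(\theta)$ and
$\chi(\theta)$ of order $L=q+1$. Put $s=\re z$ and
$\|u\|_P=\|u\|+\|(P-s)u\|$, so that $\|P^{(j)}(0)u\|\leq C_j\|u\|_P$ by
\eqref{eq:Pj}. Let $u\in\Sob^2$ and $0\leq\eta\leq\eta_0$, where
$\eta_0>0$ is small and independent of $z$ and $\lambda$. Then
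$$
f:=(\tilde P(i\eta)-z)u=(P-z)u+i\eta P'(0)u+O(\eta^2\|u\|_P).
$$
First, $\|(P-s)u\|\leq\|(P-z)u\|\leq\|f\|+C\eta\|u\|_P$, whence
\begin{equation}\label{eq:ap1}
\|(P-s)u\|\leq2\|f\|+C\eta\|u\|.
\end{equation}
Next, the imaginary part of $\ang{u,f}$ and \eqref{eq:pos} give
$$
(\im z+c\eta)\|u\|\leq\|f\|+C\eta\|(P-s)u\|+C\eta^2\|u\|.
$$
Inserting \eqref{eq:ap1} and absorbing the terms in $\eta^2$, we find
\begin{equation}\label{eq:ap2}
(\im z+\eta)\|u\|\leq C\|f\|.
\end{equation}
For fixed $z$ and $\lambda$, \eqref{eq:ap1} and \eqref{eq:ap2} bound
$\tilde P(i\eta)-z:\Sob^2\to L^2$ from below, uniformly in
$\eta\in[0,\eta_0]$. This operator is invertible at $\eta=0$, hence on
all of $[0,\eta_0]$ by the method of continuity. The same two
inequalities show that $\|u\|_P\leq C\eta^{-1}\|f\|$ for $\eta>0$,
uniformly in $z$ and $\lambda$.

Since $P^{(j)}(\theta)=U_\theta P^{(j)}(0)U_\theta^{-1}$, the inverse
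$G=(\tilde P(\theta+i\eta)-z)^{-1}$ exists and is smooth on
$\Real\times[0,\eta_0]$, and
$$
\|G\|\leq C\eta^{-1},\qquad\|(\dbar\tilde P)G\|\leq C\eta^{L-1}=C\eta^q.
$$
As $\dbar G=-G(\dbar\tilde P)G$ and $\dbar\tilde\chi=O(\eta^{q+1})$, it
follows that $\|\dbar(\tilde\chi G^q)\|\leq C$. By Stokes' formula,
$$
\Av((P-z)^{-q})=\int\tilde\chi G^q\big|_{\eta=0}\,d\theta
=\int\tilde\chi G^q\big|_{\eta=\eta_0}\,d\theta
+2i\int_0^{\eta_0}\!\!\int\dbar(\tilde\chi G^q)\,d\theta\,d\eta.
$$
Both integrands on the right are uniformly bounded and vanish for
$\theta\notin\supp\chi$.
\end{proof}

Let $\phi\in\Cinf_c(\Real)$ be supported in $J$. By Stone's formula,
which for $\phi$ continuous and compactly supported converges in norm,
$$
\Av(\phi_{t,\lambda}(H_a))=\lim_{y\downarrow0}\frac1\pi
\int e^{-its}\phi(s)\im\Av((P-s-iy)^{-1})\,ds.
$$
Lemma~\ref{lemma:avg} bounds all $s$-derivatives of the last factor.
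Integrating by parts and summing over $a$, we get
$\|\Av T(\phi_{t,\lambda})\|\leq C_q\ang{t}^{-q}$ for every $q$.
Lemma~\ref{lemma:trace} and \eqref{eq:poly} then bound
$|\sigma(\phi_{t,\lambda})|$ by $C_q\lambda^M\ang{t}^{M-\ep q}$. Since
$q$ is arbitrary, in both cases (i) and (ii)
\begin{equation}\label{eq:decay}
|\sigma(\phi_{t,\lambda})|\leq C_q\lambda^M\ang{t}^{-q}
\qquad\text{for all }q.
\end{equation}
In case (i) this says that the Fourier transform of $\phi\sigma$ is
rapidly decreasing, so $\sigma$ is smooth near $E$. This is the first
assertion of the theorem.

\begin{prop}\label{prop:smooth}
Under the assumption \eqref{eq:V},
$\sigma\in\Cinf(\Real\setminus\Lambda)$.
\end{prop}

\section{The expansion at high energy}\label{sec:high}
We first expand $\sigma$ in the weak sense. Define differential
operators by
$$
B_{a,0}=1,\qquad
B_{a,j+1}=H_aB_{a,j}-B_{a,j}H_0=[\Delta,B_{a,j}]+W_aB_{a,j}.
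$$
On Schwartz functions $R_aB_{a,j}=B_{a,j}R_0-R_aB_{a,j+1}R_0$, and
iteration gives
\begin{equation}\label{eq:Taylor}
R_a=\sum_{j<K}(-1)^jB_{a,j}R_0^{j+1}+(-1)^KR_aB_{a,K}R_0^K.
\end{equation}
By induction, $B_{a,j}$ is a linear combination, with coefficients
independent of $a$, of monomials
$$
(\pa^{\beta_1}W_a)\cdots(\pa^{\beta_\ell}W_a)D^\alpha,
\qquad\ell+|\alpha|\leq j,
$$
and the part with $\ell=j$ is $W_a^j$.

Let $p\geq1$ be an integer such that every connected sequence whose
potentials are all nonzero has length at least $p$. For three bodies we
take $p=2$; the letter is kept for use in Section~\ref{sec:N}. By (B)
and \eqref{eq:conn},
\begin{equation}\label{eq:Bj}
B_j:=\sum_am_aB_{a,j}=\sum_{|\alpha|\leq j-p}v_{j\alpha}(x)D^\alpha,
\qquad\pa^\beta v_{j\alpha}=O(\ang{x}^{-\rho})\ \text{for all }\beta.
\end{equation}
In particular $B_j=0$ for $j<p$, and
\begin{equation}\label{eq:Bp}
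B_p=\sum_{(b_1,\dots,b_p)\ \mathrm{connected}}V_{b_1}\cdots V_{b_p}.
\end{equation}
For $s>0$ put
\begin{equation}\label{eq:ej}
e_j(s)=\frac{(-1)^j}{2(2\pi)^nj!}\sum_{|\alpha|\leq j-p}
\Big(\int_{X_0}v_{j\alpha}\,dx\Big)
\Big(\int_{\Sn}\omega^\alpha\,d\omega\Big)\,
\pa_s^js^{\frac{n+|\alpha|}2-1},
\end{equation}
and let $r_K=\sigma-\sum_{j<K}e_j$, a distribution on $(0,\infty)$.

\begin{prop}\label{prop:weak}
For $K\geq1$, $\lambda\geq1$ and smooth $\phi$ supported in $[1/2,2]$,
$$
|r_K(\phi(\cdot/\lambda))|
\leq C_K\lambda^{M-\ep K/2}\|\phi\|_{\mathcal C^{M+K}}.
$$
\end{prop}

\begin{proof}
Assume $\|\phi\|_{\mathcal C^{M+K}}=1$, and set
$$
S_j=\frac{\lambda^{-j}}{j!}B_j\phi^{(j)}(H_0/\lambda),\qquad
S=T(\phi(\cdot/\lambda))-\sum_{j<K}S_j.
$$
By \eqref{eq:Bj}, $\|S_j\|_*\leq C_j\lambda^{k/2}$. Together with
Lemma~\ref{lemma:poly} this gives $\|S\|_*\leq C_K\lambda^M$. We compute
the trace of $S_j$ from $\tr(v(x)f(D))=(2\pi)^{-n}\int v\int f$.
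Substituting $\xi=\sqrt s\,\omega$ and integrating by parts $j$ times in
$s$, we find $\tr S_j=\int e_j(s)\phi(s/\lambda)\,ds$. Thus
$\tr S=r_K(\phi(\cdot/\lambda))$.

Evaluate \eqref{eq:Taylor} at $\lambda z$, multiply by $\lambda m_a$,
and apply \eqref{eq:HS} with $L=K+1$. The result is
$$
S=(-1)^K\sum_am_a\int(H_a/\lambda-z)^{-1}B_{a,K}R_0(\lambda z)^K
\,d\mu_\phi(z).
$$
The operator $B_{a,K}$ has order at most $K$ and bounded coefficients,
and for bounded $z$ we have
$\|\ang{D}R_0(\lambda z)\|\leq C\lambda^{-1/2}|\im z|^{-1}$. So the
integrand is $O(\lambda^{-K/2}|\im z|^{-K-1})$, and
$\|\Av S\|\leq\|S\|\leq C_K\lambda^{-K/2}$. Now apply
Lemma~\ref{lemma:trace}.
\end{proof}

To pass to pointwise asymptotics, fix $\phi$ supported in $[1/2,2]$ and
equal to $1$ near $1$. For $\lambda\geq\lambda_0$ and all $q$,
$$
|r_K(\phi_{t,\lambda})|\leq C_K\lambda^{M-\ep K/2}\ang{t}^{M+K},\qquad
|r_K(\phi_{t,\lambda})|\leq C_{K,q}\lambda^M\ang{t}^{-q}.
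$$
The first bound is Proposition~\ref{prop:weak} for $e^{-its}\phi(s)$.
The second holds for $\sigma$ by \eqref{eq:decay}. It holds for each
$e_j$ by scaling, since $e_j$ is a sum of powers of degree less than
$n/2-1$. The geometric mean of the two bounds shows that
$|r_K(\phi_{t,\lambda})|\leq C_{K,q}\lambda^{M-\ep K/4}\ang{t}^{-q}$ for
all $q$. Inverting the Fourier transform of
$\lambda\phi(s)r_K(\lambda s)$ and differentiating at $s=1$, we conclude
that $r_K$ is smooth for large $\lambda$ and
\begin{equation}\label{eq:symbol}
|r_K^{(j)}(\lambda)|\leq C_{K,j}\lambda^{M-1-\ep K/4-j},\qquad j\geq0.
\end{equation}
Thus $r_K$ is a symbol whose order tends to $-\infty$ as $K\to\infty$.

It remains to collect powers in \eqref{eq:ej}. Odd $|\alpha|$ contribute
nothing. So $e_j$ is a combination of the powers $s^{n/2-1-\nu}$, where
$\nu=j-|\alpha|/2$ is an integer and $\nu\geq(j+p)/2\geq p$. Each power
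therefore comes from finitely many $j$, and $\nu=p$ comes only from
$j=p$. By \eqref{eq:symbol},
\begin{equation}\label{eq:expansion}
\sigma(\lambda)\sim\sum_{j=0}^\infty c_j\lambda^{\frac n2-1-p-j},\qquad
c_0=(-1)^p\binom{\frac n2-1}{p}\frac{\vol(\Sn)}{2(2\pi)^n}
\int_{X_0}B_p\,dx,
\end{equation}
in the sense of symbols. Near $-\infty$, $\sigma$ vanishes because the
$H_a$ are bounded below. For $p=2$ the binomial coefficient is
$(n-2)(n-4)/8$, and \eqref{eq:Bp} reads
$B_2=\sum_a\sum_{b\neq a}V_aV_b$. With Proposition~\ref{prop:smooth},
this completes the proof of the main theorem.

\begin{thm}\label{thm:3}
Let $H$ be a three-body Hamiltonian whose pair potentials satisfy
\eqref{eq:V}, as Schwartz potentials do. Then
$\sigma\in\Cinf(\Real\setminus\Lambda)$, $\sigma$ is a symbol outside a
compact set, and as $\lambda\to+\infty$
$$
\sigma(\lambda)\sim\sum_{j=0}^\infty c_j\lambda^{\frac n2-3-j},\qquad
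c_0=\frac{(n-2)(n-4)\vol(\Sn)}{16(2\pi)^n}
\sum_a\sum_{b\neq a}\int_{X_0}V_aV_b\,dx.
$$
The expansion may be differentiated any number of times.
\end{thm}

\section{The $N$-body spectral shift function}\label{sec:N}
Now let the family $X_a$ be arbitrary, and allow $V_1\neq0$. As in
\cite{VW}, define operators $T_d(\phi)$, $d\in I$, recursively by
$\phi(H_a)=\sum_{d\leq a}T_d(\phi)$, and put $T(\phi)=T_1(\phi)$,
$\sigma(\phi)=\tr T(\phi)$. For three bodies this is \eqref{eq:sigma}.
The system is triangular, so there are integers $m_a$, depending only on
the ordered set $I$, such that in any vector space
\begin{equation}\label{eq:Mobius}
F_a=\sum_{d\leq a}G_d\ \text{ for all }a\in I
\quad\Longrightarrow\quad G_1=\sum_am_aF_a.
\end{equation}
In particular $T(\phi)=\sum_am_a\phi(H_a)$. We only have to check (A)
and (B).

For (B), expand $F_a=\prod_j\pa^{\beta_j}W_a$ as a sum over
$b_1,\dots,b_\ell\leq a$. Group the terms according to
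$d=b_1\vee\dots\vee b_\ell$, and apply \eqref{eq:Mobius}.

For (A) we use Weinberg's expansion \cite{Weinberg}. If $d\leq a$, the
resolvent identity reads
$$
R_a=R_d-\sum_{b\leq a,\ b\not\leq d}R_aV_bR_d.
$$
Start with $d=0$. In each term of the sum, expand the factor $R_a$ by the
same identity with $d\vee b$ in place of $d$, and continue. Since $d$
increases strictly, the process stops, and gives
$$
R_a=\sum(-1)^\ell R_{a_\ell}V_{b_\ell}\cdots R_{a_1}V_{b_1}R_0,
\qquad a_j=b_1\vee\dots\vee b_j.
$$
The sum runs over all sequences of length $\ell\geq0$ with
$0=a_0<a_1<\dots<a_\ell\leq a$. Grouping by the value of $a_\ell$, we see
from \eqref{eq:Mobius} that $\sum_am_aR_a$ is the sum of the terms with
$a_\ell=1$. This is (A).

Sections~\ref{sec:trace}--\ref{sec:high} now apply as written, and yield
the general result.

\begin{thm}\label{thm:N}
Let $H$ be a many-body Hamiltonian satisfying \eqref{eq:V}. Then
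$\sigma\in\Cinf(\Real\setminus\Lambda)$, $\sigma$ is a symbol outside a
compact set, and it has the expansion \eqref{eq:expansion} with $B_p$
given by \eqref{eq:Bp}. One may always take $p=1$, so that
$$
\sigma(\lambda)\sim\sum_{j=0}^\infty c_j\lambda^{\frac n2-2-j},
\qquad\lambda\to+\infty.
$$
\end{thm}

For $N$ particles with pair potentials and the center of mass removed,
one may take $p=N-1$, since a connected graph on $N$ vertices has at
least $N-1$ edges.

\begin{rem}
It is enough that \eqref{eq:V} hold with an exponent $\rho_a>\dim X^a$
depending on $a$. Let $v(x)=\sum\prod_{b\in B}\ang{x^b}^{-\rho_b}$,
summed over the subsets $B\subset I\setminus\{0\}$ with $\bigvee B=1$,
and replace $\ang{x}^\rho$ by $1/v$ throughout. Then
$1/v\leq\prod_j\ang{x^{b_j}}^{\rho_{b_j}}$ for connected sequences,
which takes the place of \eqref{eq:conn}. Lemma~\ref{lemma:trace} needs
only that $v(x)\leq Cv(y)\ang{x-y}^C$, that $v(e^\theta x)$ be
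comparable to $v(x)$ for bounded $\theta$, and that $v^{1-2\ep}\in L^1$
for small $\ep$. The first two are clear. For the third, given $B$,
choose linear coordinates on $X_0$ among the components of the $x^b$,
$b\in B$. At most $\dim X^b$ of them come from $x^b$, so the product
over $B$ is bounded by $C\prod_{i=1}^n\ang{x_i}^{-\gamma}$ in these
coordinates, for some $\gamma>1$.
\end{rem}

\end{document}
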